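\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\divi}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An affine cubic and deformations of tertiary Burniat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neves and Pignatelli showed that the Burniat surfaces with $K^2=3$ lie in a $4$-dimensional family of free quotients by $\ZZ/2\times Q_8$ of complete intersections in $(\PP^1)^4$. We give a short proof of their theorem.

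On a torus, each of these complete intersections is defined by one cubic equation in the sines of three angles, and the group changes the signs of the sines and cosines. This gives the freeness of the action and the number of moduli. An explicit substitution in the cubic then produces the function field of a Burniat surface. Neither unprojection nor the bicanonical map is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xx_1,\xx_2,\xx_3$ be the vertices of a triangle in the complex projective plane. For $i\in\ZZ/3$, let $D_i$ be the sum of the side $\xx_i\xx_{i+1}$ and two more lines through $\xx_i$, the nine lines being distinct, and let $\delta_i$ be a cubic form defining $D_i$. The bidouble cover branched on $D_1,D_2,D_3$ is the normalization of the plane in the field
\begin{equation}\label{eq: field}
\CC(\PP^2)\left(\sqrt{\delta_1/\delta_2},\ \sqrt{\delta_2/\delta_3},\ \sqrt{\delta_3/\delta_1}\right).
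\end{equation}
Its minimal resolution is a \emph{Burniat surface} \cite{Bu,Pe}. It is a minimal surface of general type with $p_g=0$ and $K^2=6-m$, where $m$ is the number of points of $D_1\cap D_2\cap D_3$. It is called \emph{tertiary} if $m=3$.

Inoue \cite{In} obtained surfaces with the same invariants as quotients of divisors in a product of three elliptic curves. Bauer and Catanese \cite{BC1} proved that the two constructions agree and computed the fundamental groups. Tertiary Burniat surfaces depend on one parameter, while deformation theory guarantees at least four. The missing deformations were found in two ways. Bauer and Catanese \cite{BC3} deformed the branch divisors and obtained a $4$-dimensional open subset of the moduli space; see \cite{Ca} for an account of its closure. Neves and Pignatelli \cite{NP} wrote down equations for the universal covers. Later, Bini, Favale, Neves and Pignatelli \cite{BFNP} classified the groups of automorphisms of $(\PP^1)^4$ acting freely on a smooth anticanonical divisor. They constructed an analogous family with group $\ZZ/4\ltimes\ZZ/4$, and referred to \cite{NP,BC3} for the family considered here.

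\medskip

Our purpose is to give a short proof of the main theorem of \cite{NP}. Let $P=(\PP^1)^4$, with coordinates $(t_{j0},t_{j1})$ for $0\le j\le3$, and fix $\epsilon$ with $\epsilon^2=-1$. Let $\tG$ be the group generated by the following automorphisms of $P$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|rrrrrrrr}
 & t_{00}&t_{01}&t_{10}&t_{11}&t_{20}&t_{21}&t_{30}&t_{31}\\ \hline
g_1&-\epsilon t_{10}&t_{11}&t_{00}&\epsilon t_{01}&t_{31}&-\epsilon t_{30}&t_{21}&\epsilon t_{20}\\
g_2&-\epsilon t_{20}&t_{21}&t_{31}&\epsilon t_{30}&t_{00}&\epsilon t_{01}&t_{11}&-\epsilon t_{10}\\
g_3&-\epsilon t_{30}&t_{31}&t_{21}&-\epsilon t_{20}&t_{11}&\epsilon t_{10}&t_{00}&\epsilon t_{01}
\end{array}
\]
For $\nu=(\nu_0:\dots:\nu_4)\in\PP^4$ put
\begin{align*}
f_1&=t_{01}t_{10}t_{20}t_{30}+t_{00}t_{11}t_{21}t_{31},\\
f_2&=\sum_{j=0}^3\nu_j\Bigl(t_{j0}^2\prod_{k\ne j}t_{k1}^2+t_{j1}^2\prod_{k\ne j}t_{k0}^2\Bigr)
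-2\nu_4\sum_{\substack{a+b+c+d\\ \text{even}}}(-1)^{\frac{b+c+d-a}2}t_{0a}^2t_{1b}^2t_{2c}^2t_{3d}^2,
\end{align*}
and let $Z_1=(f_1=0)$, $\tT_\nu=(f_1=f_2=0)$.

\begin{theorem}[Neves--Pignatelli]\label{thm: main}
The group $\tG$ is isomorphic to $\ZZ/2\times Q_8$, where $Q_8$ is the quaternion group, and it preserves $Z_1$ and every $\tT_\nu$. Let $\UU\subset\PP^4$ be the set of those $\nu$ for which $\tT_\nu$ has at most canonical singularities and $\tG$ acts freely on it, and put $S_\nu=\tT_\nu/\tG$.
\begin{enumerate}
\item $\UU$ is open and dense, and the general $\tT_\nu$ is smooth.
\item For $\nu\in\UU$, $S_\nu$ is the canonical model of a surface of general type with $p_g=0$, $K^2=3$ and $\pi_1\cong\ZZ/2\times Q_8$.
\item The map from $\UU$ to the moduli space of surfaces of general type has finite fibres. Hence its image is unirational of dimension $4$.
\item The surfaces $S_\nu$ with $\nu\in\UU$ and $-\nu_0=\nu_1=\nu_2=\nu_3$ are exactly the canonical models of the tertiary Burniat surfaces.
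\end{enumerate}
\end{theorem}

The proof in \cite{NP} starts from a variety in $\PP(1^8,2^8)$ with $63$ equations, built by parallel unprojection. It reaches (4) by determining the bicanonical map and its branch loci, the lines on its image, and the action of its Galois group on the tangent cones at the nodes.

\medskip

We work instead on the open torus of $Z_1$, where $\tT_\nu$ has the equation
\[
\nu_1s_1^2+\nu_2s_2^2+\nu_3s_3^2-2\kappa s_1s_2s_3=\rho,\qquad s_i=\sin\theta_i,
\]
with $\kappa,\rho$ linear in $\nu$. The seven functions $1,\sin\theta_i,\cos\theta_i$ turn out to be intrinsic to $S_\nu$, up to finitely many choices. Hence so is the cubic, which is (3). In the case (4), the functions $e_i=s_i/(s_{i+1}s_{i-1})$ satisfy a trilinear equation, and one M\"obius transformation turns them into the three pencils of lines through $\xx_1,\xx_2,\xx_3$. A canonical model is determined by its function field, so no branch locus has to be computed. Besides textbook facts, we use only the Lefschetz hyperplane theorem and the existence of the moduli space \cite{Gi}.

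\medskip

Several ingredients come from earlier work. The torus coordinates $x_i$ below are used in \cite{NP} to locate the nodes in the Burniat pencil. Also from \cite{NP} are the use of the Lefschetz theorem and the plan of proving (3) by lifting an isomorphism and reducing it to signs. The seven characters that we exploit are noted in the introduction of that paper, and their use is familiar from the study of Campedelli surfaces by Miyaoka \cite{Mi} and Reid. Working directly on $P$ and testing freeness on three involutions is the method of \cite{BFNP}. Recognizing a Burniat surface through invariant square roots over a surface $p_1p_2p_3=\mathrm{const}$ is how \cite{BC1} treats Inoue's construction. Finally, the factorization in (\ref{eq: r}) is a form of a classical identity for cubics of Markov type. What we add is the reduction of the whole theorem to the cubic above, and the substitution of Section~\ref{sec: bidouble}.

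\medskip

Section~\ref{sec: equation} derives the cubic and proves the assertions on $\tG$ and part (1). Section~\ref{sec: cover} proves (2) and (3), and Section~\ref{sec: bidouble} proves (4). The index $i$ always ranges over $\{1,2,3\}$ and is read modulo $3$, while $j$ ranges over $\{0,1,2,3\}$.

\section{The equation of $\tT$}\label{sec: equation}

In the coordinates $u_j=t_{j1}/t_{j0}$ the generators of $\tG$ are
\begin{equation}\label{eq: g}
g_i\colon\quad u_0\mapsto\epsilon u_i,\quad u_i\mapsto\epsilon u_0,\quad
u_{i+1}\mapsto-\epsilon/u_{i-1},\quad u_{i-1}\mapsto\epsilon/u_{i+1}.
\end{equation}

\begin{lemma}\label{lemma: group}
$\tG\cong\ZZ/2\times Q_8$. Its involutions are $\iota$, $z$ and $\iota z$, where
\[
\iota(u)=-u,\qquad z(u)=g_1g_2g_3(u)=(\epsilon/u_0,-\epsilon/u_1,-\epsilon/u_2,-\epsilon/u_3),
\]
and $\iota$ is a commutator.
\end{lemma}

\begin{proof}
By (\ref{eq: g}), $g_i^2=\iota$ for all $i$, so $\iota$ is central. Also
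\[
g_1g_2(u)=(-1/u_3,-u_2,u_1,1/u_0)=-g_2g_1(u).
\]
This gives the formula for $z$ and, by cyclic symmetry, $g_ig_{i+1}=\iota g_{i+1}g_i$. Thus $\langle g_1,g_2\rangle\cong Q_8$, with centre $\{1,\iota\}$, and $z$ is a central involution different from $\iota$. Hence $\tG=\langle z\rangle\times\langle g_1,g_2\rangle$.
\end{proof}

\begin{notation}
Let $w=t_{01}t_{10}t_{20}t_{30}$. The $3$-fold $Z_1$ is reduced and irreducible, and its open subset $\Omega=(w\neq0)$ is the torus $(\CC^*)^3$ with coordinates $u_1,u_2,u_3$, on which $u_0=-u_1u_2u_3$. On $\Omega$ put
\[
x_i=u_{i+1}u_{i-1},\qquad s_i=\frac{x_i-x_i^{-1}}{2\epsilon},\qquad c_i=\frac{x_i+x_i^{-1}}2 .
\]
The map $(x_1,x_2,x_3)\colon\Omega\to(\CC^*)^3$ is the quotient by $\iota$, and it is \'etale. Writing $x_i=\exp(\epsilon\theta_i)$ we get local analytic coordinates $\theta_i$ on $\Omega$, with $s_i=\sin\theta_i$ and $c_i=\cos\theta_i$. The map $(s_1,s_2,s_3)\colon\Omega\to\CC^3$ is surjective. Finally, put
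\[
\kappa=-2\epsilon\nu_4,\qquad \rho=\tfrac12(\nu_0+\nu_1+\nu_2+\nu_3),
\]
\begin{equation}\label{eq: F}
F_\nu=\nu_1s_1^2+\nu_2s_2^2+\nu_3s_3^2-2\kappa s_1s_2s_3-\rho .
\end{equation}
\end{notation}

By (\ref{eq: g}), $g_i$ sends $(x_{i-1},x_i,x_{i+1})$ to $(-x_{i-1},x_i^{-1},x_{i+1})$. Therefore $\tG$ multiplies the sines and cosines by the following signs:
\begin{equation}\label{eq: signs}
\begin{array}{c|cccccc}
 &s_1&s_2&s_3&c_1&c_2&c_3\\ \hline
g_1&-&+&-&+&+&-\\
g_2&-&-&+&-&+&+\\
g_3&+&-&-&+&-&+\\ \hline
z&+&+&+&-&-&-
\end{array}
\end{equation}

\begin{lemma}\label{lemma: equation}
On $Z_1$ we have $f_2=-4w^2F_\nu$. The group $\tG$ preserves $Z_1$, the divisor $(w=0)$ on it, and every $\tT_\nu$.
\end{lemma}

\begin{proof}
On $\Omega$,
\begin{equation}\label{eq: monomials}
\frac{t_{01}t_{1b}t_{2c}t_{3d}}{w}=u_1^bu_2^cu_3^d,\qquad
\frac{t_{00}t_{1b}t_{2c}t_{3d}}{w}=-u_1^{b-1}u_2^{c-1}u_3^{d-1}.
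\end{equation}
Hence
\[
\frac{f_2}{w^2}=2\nu_0+\sum_i\nu_i(x_i^2+x_i^{-2})+2\nu_4\Bigl(u_0^2-u_0^{-2}-\sum_i(u_i^2-u_i^{-2})\Bigr).
\]
As $u_0^2=x_1x_2x_3$ and $u_i^2=x_{i+1}x_{i-1}/x_i$, the last bracket equals $\prod_i(x_i-x_i^{-1})=-8\epsilon s_1s_2s_3$. Together with $x_i^2+x_i^{-2}=2-4s_i^2$, this gives the formula. Each $g_i$ exchanges the two monomials of $f_1$, so it preserves $Z_1$ and sends $w$ to $-w$ there. It fixes $F_\nu$ by (\ref{eq: signs}).
\end{proof}

In particular $f_2$ never vanishes identically on $Z_1$, and the $\tT_\nu$ form a flat family of complete intersection surfaces.

\begin{lemma}\label{lemma: free}
$\tG$ acts freely on $\tT_\nu$ if and only if $\nu_1\nu_2\nu_3\nu_4\neq0$ and $\nu_1+\nu_2+\nu_3-\rho\neq\pm2\kappa$.
\end{lemma}

\begin{proof}
A nontrivial stabilizer contains an involution. The fixed points of $\iota$ are the $16$ coordinate points of $P$. At the $14$ which lie on $Z_1$, the values taken by $f_2$ are $\nu_1,\nu_2,\nu_3,\pm2\nu_4$. The involutions $z$ and $\iota z$ exchange $0$ and $\infty$ in each factor, so their fixed points on $Z_1$ lie in $\Omega$. A point of $\Omega$ is fixed by one of them exactly when its image in $\Omega/\iota$ is fixed by $z$. By (\ref{eq: signs}) this means $c_1=c_2=c_3=0$, \emph{i.e.}, $s_i=\pm1$ for all $i$. At these points $F_\nu$ takes the values $\nu_1+\nu_2+\nu_3-\rho\pm2\kappa$.
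\end{proof}

\begin{lemma}\label{lemma: boundary}
If $\nu_1\nu_2\nu_3\nu_4\ne0$ and $\nu_i\nu_{i+1}\neq\kappa^2$ for all $i$, then $\tT_\nu$ is smooth at every point outside $\Omega$.
\end{lemma}

\begin{proof}
At such a point some $u_j$ is $0$ or $\infty$. Moving the point by $g_j$ (if $j\ne0$) and, if necessary, by $z$, we may assume $t_{01}=0$. Then $t_{11}t_{21}t_{31}=0$. The equations and the hypotheses are symmetric in the indices $1,2,3$, so we may assume that the point lies on $\Sigma=(t_{01}=t_{11}=0)\cong\PP^1\times\PP^1$. Set $t_{00}=t_{10}=1$. Along $\Sigma$,
\[
df_1=t_{20}t_{30}\,dt_{01}+t_{21}t_{31}\,dt_{11},\qquad
f_2|_\Sigma=\sum_{c,d}A_{cd}\,t_{2c}^2t_{3d}^2,\qquad
A=\begin{pmatrix}-2\nu_4&\nu_3\\ \nu_2&2\nu_4\end{pmatrix}.
\]
No entry of $A$ is zero, so our point is not a coordinate point. Say $t_{20}t_{21}\neq0$ there; the case $t_{30}t_{31}\ne0$ is the same. Then $df_1$ is nonzero and conormal to $\Sigma$. Since $\det A=\kappa^2-\nu_2\nu_3\neq0$, the derivatives $\partial f_2/\partial t_{2c}=2t_{2c}\sum_dA_{cd}t_{3d}^2$, for $c=0,1$, do not both vanish. So $df_2$ is not conormal to $\Sigma$, and $df_1,df_2$ are independent.
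\end{proof}

\begin{prop}\label{prop: U}
$\UU$ is open and dense, and the general $\tT_\nu$ is smooth. The points of $\UU$ on the line $-\nu_0=\nu_1=\nu_2=\nu_3$ are the points $(-1:1:1:1:\nu_4)$ with $\kappa\neq0,\pm1$.
\end{prop}

\begin{proof}
Smoothness, having at most canonical singularities, and freeness are open conditions on $\nu$. Fix $\nu_1,\dots,\nu_4$ as in Lemma~\ref{lemma: boundary}. As $\nu_0$ varies, the surfaces $\tT_\nu\cap\Omega$ are the fibres of a regular function on $\Omega$, so all but finitely many are smooth. With Lemma~\ref{lemma: free}, this proves the first assertion.

On the line, Lemma~\ref{lemma: free} shows that the action is free exactly at the points listed. For these $\tT_\nu$ is smooth outside $\Omega$, by Lemma~\ref{lemma: boundary}, and on $\Omega$
\begin{equation}\label{eq: pencil}
F_\nu=s_1^2+s_2^2+s_3^2-2\kappa s_1s_2s_3-1,\qquad
\frac{\partial F_\nu}{\partial\theta_i}=2c_i(s_i-\kappa s_{i+1}s_{i-1}).
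\end{equation}
At a singular point let $\tau=\kappa s_1s_2s_3$, and let $n$ be the number of vanishing $c_i$. We have $s_i^2=1$ if $c_i=0$, and $s_i^2=\tau$ otherwise. Hence
\[
0=F_\nu=n+(3-n)\tau-2\tau-1=(n-1)(1-\tau).
\]
If $\tau=1$ then all $s_i^2=1$ and $\kappa^2=1$, which is excluded. So $n=1$, say $c_1=0$ and $s_1=\pm1$. Then $s_2=\kappa s_1s_3$ and $s_3=\kappa s_1s_2$, which force $s_2=s_3=0$. At such a point $c_1,s_2,s_3$ are local coordinates, and the quadratic part $-c_1^2+s_2^2+s_3^2\mp2\kappa s_2s_3$ of $F_\nu$ is nondegenerate. Thus the only singularities are nodes.
\end{proof}

\section{The universal cover of $S$}\label{sec: cover}

We use the Lefschetz theorem in the following form \cite[Part II, \S1.2]{GM}: if $X$ is a connected complex projective local complete intersection of dimension at least $3$ and $D$ is any hyperplane section of $X$, then $\pi_1(D)\to\pi_1(X)$ is an isomorphism.

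\begin{prop}\label{prop: invariants}
Let $\nu\in\UU$. Then $\tT_\nu$ is the universal cover of $S_\nu$, and $S_\nu$ is the canonical model of a surface of general type with $p_g=0$, $K^2=3$ and $\pi_1\cong\tG$.
\end{prop}

\begin{proof}
Write $\tT=\tT_\nu$, $S=S_\nu$ and $\OO(n)=\OO_P(n,n,n,n)$. By the K\"unneth formula, $\OO(n)$ has no cohomology in degrees $1,2,3$. The Koszul complex of $f_1,f_2$ then shows that $H^0(\OO(n))\to H^0(\OO_{\tT}(n))$ is surjective and that $H^1(\OO_{\tT}(n))=0$. So the normal surface $\tT$ is irreducible, with $q=0$. By adjunction $K_{\tT}=\OO_{\tT}(1)$. Hence $p_g(\tT)=16-1$, $\chi(\OO_{\tT})=16$ and $K_{\tT}^2=2\cdot4!=48$. The Lefschetz theorem, applied to $Z_1\subset P$ and to $\tT\subset Z_1$, shows that $\tT$ is simply connected.

The map $\tT\to S$ is \'etale of degree $16$. So $S$ has at most canonical singularities, $K_S$ is ample, $\pi_1(S)\cong\tG$, $K_S^2=3$, $\chi(\OO_S)=1$ and $q(S)=0$, whence $p_g(S)=0$. The minimal resolution of canonical singularities changes none of these invariants.
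\end{proof}

\begin{lemma}\label{lemma: seven}
Let $\nu\in\UU$.
\begin{enumerate}
\item A polynomial in $s_1,s_2,s_3$ vanishes on $\tT_\nu\cap\Omega$ only if it is a multiple of the cubic $F_\nu$. In particular, no $s_i$ or $c_i$ is constant on $\tT_\nu$.
\item $\tT_\nu$ has exactly seven $\tG$-invariant effective canonical divisors, namely $\divi(\varphi w)$ for $\varphi=1,s_1,s_2,s_3,c_1,c_2,c_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $\tT_\nu\cap\Omega$ in $\CC^3$ is the whole zero set of $F_\nu$. By Lemma~\ref{lemma: free}, $\kappa\ne0$. So the leading form $-2\kappa s_1s_2s_3$ has no repeated factor, and neither has $F_\nu$.

(2) We have just seen that $H^0(K_{\tT_\nu})$ is spanned by the monomials of multidegree $(1,1,1,1)$. By (\ref{eq: monomials}), the effective canonical divisors are therefore the $\divi(\varphi w)$ with $\varphi\ne0$ in the span of $1,x_i^{\pm1},u_j^{\pm1}$. Since $\divi(w)$ is invariant, such a divisor is invariant exactly when $\varphi$ is an eigenfunction of $\tG$. An eigenfunction is fixed by the commutator $\iota$, which fixes $x_i$ and changes the sign of $u_j$. So it lies in the span of $1,x_i^{\pm1}$, that is, of $1,s_i,c_i$. By (\ref{eq: signs}), these seven functions are eigenfunctions with distinct characters.
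\end{proof}

\begin{theorem}\label{thm: moduli}
The morphism from $\UU$ to the moduli space defined by the family $S_\nu$ has finite fibres.
\end{theorem}

\begin{proof}
Fix $\nu\in\UU$. For each $\nu'\in\UU$ with $S_{\nu'}\cong S_\nu$, choose an isomorphism and lift it to the universal covers. The lift $\tT_\nu\to\tT_{\nu'}$ conjugates $\tG$ to $\tG$, so it matches the seven divisors of Lemma~\ref{lemma: seven} according to some permutation of their labels.

Suppose that $\nu'$ and $\nu''$ give the same permutation. Then there is an isomorphism $\psi\colon\tT_{\nu'}\to\tT_{\nu''}$ preserving all labels, so $\psi^*s_i=a_is_i$ and $\psi^*c_i=b_ic_i$ for constants $a_i,b_i$. Pulling back $s_i^2+c_i^2=1$ gives $(a_i^2-b_i^2)s_i^2+b_i^2=1$. As $s_i$ is not constant, $a_i^2=b_i^2=1$. Now $F_{\nu''}(a_1s_1,a_2s_2,a_3s_3)$ vanishes on $\tT_{\nu'}$, so it is proportional to $F_{\nu'}$. By (\ref{eq: F}), $\nu''=(\nu_0':\nu_1':\nu_2':\nu_3':\pm\nu_4')$. Hence a fibre has at most $2\cdot7!$ points.
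\end{proof}

\section{A bidouble cover}\label{sec: bidouble}

For $\lambda\in\CC^*$, let $L_\lambda$ be the function field of the surface $p_1p_2p_3=\lambda$, let $h(p)=(p-1)(p-\lambda)$, and put
\[
B_\lambda=L_\lambda\left(\sqrt{p_{i+1}\,h(p_i)\,h(p_{i+1})}\ :\ i=1,2,3\right).
\]

\begin{lemma}\label{lemma: normal form}
The function fields of the tertiary Burniat surfaces are the fields $B_\lambda$ with $\lambda\neq0,\pm1$.
\end{lemma}

\begin{proof}
Take coordinates $(y_1:y_2:y_3)$ with coordinate points $\xx_1,\xx_2,\xx_3$. Then $D_i$ consists of the side $y_{i-1}=0$ and two lines $y_{i+1}/y_{i-1}=a_i$ and $y_{i+1}/y_{i-1}=b_i$, with $a_i\ne b_i$ in $\CC^*$. The points of $D_1\cap D_2\cap D_3$ lie off the triangle. They correspond to those vertices of the cube $\prod_i\{a_i,b_i\}$ whose coordinates have product $1$, and no two such vertices are adjacent.

Suppose there are three. No two are opposite, since the third would be adjacent to one of them. So they are the three neighbours of one vertex, which we may call $(a_1,a_2,a_3)$. This says that $b_i=\lambda a_i$ for all $i$, where $\lambda=(a_1a_2a_3)^{-1}$. Conversely, for such $a_i,b_i$ the products at the other five vertices are $\lambda^{-1},\lambda,\lambda,\lambda,\lambda^2$. So we have a tertiary configuration exactly when $\lambda\ne\pm1$.

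Put $p_i=y_{i+1}/(a_iy_{i-1})$. Then $\CC(\PP^2)=L_\lambda$, and we may take $\delta_i=y_{i-1}^3h(p_i)$. Thus $\delta_i/\delta_{i+1}=(a_{i+1}p_{i+1})^3h(p_i)/h(p_{i+1})$, and the field (\ref{eq: field}) is $B_\lambda$.
\end{proof}

\begin{theorem}\label{thm: Burniat}
The surfaces $S_\nu$ with $\nu\in\UU$ and $-\nu_0=\nu_1=\nu_2=\nu_3$ are exactly the canonical models of the tertiary Burniat surfaces.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: U}, these surfaces are given by (\ref{eq: pencil}) with $\kappa\neq0,\pm1$. Write
\[
2\kappa=\mu+\mu^{-1},\qquad \lambda=\mu^2,\qquad \mu\in\CC^*.
\]
Then $\kappa\ne0,\pm1$ if and only if $\lambda\ne\pm1$. A canonical model is determined by its function field. By Proposition~\ref{prop: invariants} and Lemma~\ref{lemma: normal form}, it is therefore enough to show that $\CC(S_\nu)\cong B_\lambda$.

\medskip
\noindent
We first find generators of $\CC(S_\nu)$. The functions
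\[
e_i=\frac{s_i}{s_{i+1}s_{i-1}},\qquad r_i=\frac{c_{i-1}c_i}{s_i}
\]
on $\tT_\nu$ are nonzero by Lemma~\ref{lemma: seven} and invariant by (\ref{eq: signs}). The coordinate ring of $(\tT_\nu\cap\Omega)/\iota$ is generated by the $s_i$ and $c_i$, so that of $(\tT_\nu\cap\Omega)/\tG$ is spanned by the invariant monomials in them. Being fixed by $z$, such a monomial has even total degree in the $c_i$. Hence it is a Laurent monomial in the $r_i$ times an invariant Laurent monomial in the $s_i$. By (\ref{eq: signs}) the three exponents of the latter have the same parity, so it is a Laurent monomial in
\begin{equation}\label{eq: squares}
s_i^2=\frac1{e_{i+1}e_{i-1}}\qquad\text{and}\qquad s_1s_2s_3=\frac1{e_1e_2e_3}.
\end{equation}
Therefore $\CC(S_\nu)=L(r_1,r_2,r_3)$, where $L=\CC(e_1,e_2,e_3)$.

\medskip
\noindent
Dividing $F_\nu=0$ by $s_1s_2s_3$ gives
\begin{equation}\label{eq: trilinear}
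e_1+e_2+e_3-e_1e_2e_3=\mu+\mu^{-1}.
\end{equation}
Using $c_i^2=1-s_i^2$ and (\ref{eq: squares}), and then (\ref{eq: trilinear}), we get
\begin{equation}\label{eq: r}
r_i^2=\frac{(e_ie_{i+1}-1)(e_{i-1}e_{i+1}-1)}{e_ie_{i+1}}
=\frac{(e_{i+1}-\mu)(e_{i+1}-\mu^{-1})}{e_ie_{i+1}}.
\end{equation}
In particular $L$ has transcendence degree $2$, and $e_i\neq\mu^{\pm1}$. As $\mu\ne\mu^{-1}$, the field $L$ is also generated by
\[
p_i=\frac{e_i-\mu}{e_i-\mu^{-1}},\qquad\text{with}\qquad e_i=\frac{p_i-\lambda}{\mu(p_i-1)}.
\]
The polynomial identity
\[
\prod_i(e_i-\mu)-\mu^2\prod_i(e_i-\mu^{-1})=(\mu^2-1)\left(e_1+e_2+e_3-e_1e_2e_3-\mu-\mu^{-1}\right)
\]
turns (\ref{eq: trilinear}) into $p_1p_2p_3=\lambda$. Hence $L=L_\lambda$. Modulo squares in $L^*$, we have $(e_i-\mu)(e_i-\mu^{-1})\equiv p_i$ and $e_i\equiv h(p_i)$. So (\ref{eq: r}) reads
\[
r_i^2\equiv p_{i+1}\,h(p_i)\,h(p_{i+1}),
\]
and $\CC(S_\nu)=B_\lambda$.
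\end{proof}

Theorem~\ref{thm: main} now follows from Lemmas~\ref{lemma: group} and~\ref{lemma: equation}, Propositions~\ref{prop: U} and~\ref{prop: invariants}, and Theorems~\ref{thm: moduli} and~\ref{thm: Burniat}.

\begin{remark}
The two parameters are related by $16\lambda\nu_4^2+(\lambda+1)^2\nu_1^2=0$. For $\lambda=-1$ the nine lines acquire a fourth point of $D_1\cap D_2\cap D_3$, and the Burniat surface has $K^2=2$. This value corresponds to $\nu_4=0$, where $\iota$ has fixed points on $\tT_\nu$.
\end{remark}

\end{document}
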